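\documentclass[secnumarabic,12pt,tightenlines,eqsecnum,floats,aps,amsmath,amssymb,nofootinbib,prd]{revtex4-1}

\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Unitary dynamics for scalar fields in spacetimes without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study when the evolution of a Klein-Gordon field along a given foliation of a globally hyperbolic spacetime can be made unitary by choosing a representation of the commutation relations and a local, time-dependent redefinition of the canonical variables. For closed slices of dimension two or three and a timelike evolution vector field, we prove that a continuous Fock representation with unitary dynamics exists if and only if the conformal metric and the conformally normalized trace-free extrinsic curvature of the slices are constant in time. The representation is then unique, and so are the variables up to time-independent changes. No symmetry or Hadamard condition is assumed. We also show, in any dimension, that a changing conformal metric rules out unitary dynamics in every continuous separable representation, whether of Fock type or not.
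\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Our purpose is to find out which time-dependent spacetimes admit a Schr\"odinger picture for a free scalar field. Once a foliation and an identification of its slices are fixed, classical evolution is a family of linear canonical transformations. The question is whether the field and its momentum can be represented on a single Hilbert space where these transformations are unitary and, if so, in how many ways. It is of particular interest because, without a timelike Killing field, there is no ground state with which to select a representation \cite{Wald}, and unitarity has been proposed as a substitute.

A number of negative results are known. Helfer found obstructions in Hadamard representations \cite{Helfer}. Torre and Varadarajan showed that evolution to a generic curved slice of a flat spacetime of dimension greater than two is not unitary in the vacuum representation \cite{TV}. The same problem appears in the Gowdy models \cite{Gowdy} and even in Friedmann universes, where it affects all the Fock representations built mode by mode \cite{AA}. Its conceptual side is examined in \cite{AER}. One possible response is to let the Hilbert space depend on the slice \cite{Varadarajan,AA}.

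Another response is to change the canonical variables. Cortez, Mena Marug\'an, Olmedo and Velhinho treated the fields that a homogeneous rescaling turns into fields with a time-dependent mass on a static space, compact and of dimension at most three \cite{CMOV}. They proved that unitary dynamics can then be achieved, and that it singles out one class among the Fock representations invariant under the spatial symmetries of the field equation; see \cite{review} for an account of this program. In Bianchi I and Kantowski-Sachs spacetimes the known constructions need non-local redefinitions \cite{Bianchi,KS}. This work rests on separation of variables. It does not tell us what happens in an inhomogeneous spacetime, whether the symmetry requirement is needed for uniqueness, or whether representations of other than Fock type can succeed where Fock representations fail.

Here we address these three questions. Let $h$ be the metric of the slices, $n$ their dimension and $K^\circ$ the trace-free part of their extrinsic curvature. The answers are expressed in terms of
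\begin{equation}
\widehat h:=(\det h)^{-1/n}h\,,\qquad \widehat K:=(\det h)^{-1/2n}K^\circ\,,
\label{conformal_data}
\end{equation}
both of which are invariant under conformal changes of the spacetime metric. We prove that, if $\widehat h$ depends on time, no local choice of variables gives unitary dynamics in any separable representation that is continuous in the test functions. For closed slices with $n=2,3$ and a timelike evolution vector field, we prove that a Fock quantization with unitary dynamics exists exactly when $\widehat h$ and $\widehat K$ are constant, and that it is unique. If, in addition, the shift vanishes, the two results together settle the existence problem for all continuous separable representations: the condition is that the foliation be shear-free.

Shale's criterion \cite{Shale} is not available in a general representation, so a different tool is needed. During a very short time a wave packet of high frequency behaves as a harmonic oscillator and rotates in its phase plane. The rotations associated with two instants preserve, in general, different ellipses, and then they generate $SL(2,\mathbb R)$. We show that unitary dynamics would produce a probability measure on a projective space that is almost invariant under this group. It is a classical fact, basic to Furstenberg's theory \cite{Furstenberg}, that such actions have no invariant probability measures, and we use a quantitative form of it.

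Section \ref{classical} contains the classical theory. In section \ref{general} we prove the obstruction for arbitrary representations, and in section \ref{Fock} we deal with the existence and uniqueness of the Fock quantization. Some examples and the cases that remain undecided are discussed in section \ref{conclusions}. An appendix gives the properties of the probability measure that we attach to a quantum state. Readers who only want the results can read section \ref{variables} and then Propositions \ref{prop_nogo}, \ref{prop_Fock} and \ref{prop_shear}, with the definitions that precede them.

\section{Classical description}\label{classical}

\subsection{Field equations and local canonical variables}\label{variables}

Let $I\ni0$ be an open interval, $\Sigma$ a manifold of dimension $n$, and
\[
g=-N^2\mathrm dt^2+h_{ij}(\mathrm dx^i+\beta^i\mathrm dt)(\mathrm dx^j+\beta^j\mathrm dt)\,,\qquad N>0\,,
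\]
a smooth metric on $I\times\Sigma$ for which the slices of constant $t$ are spacelike Cauchy surfaces. The extrinsic curvature is defined by $\partial_th=2NK+\mathcal L_\beta h$. We consider the equation $(\Box_g-V)\phi=0$, with $V$ any smooth real function. The usual momentum is the density $\Pi=N^{-1}\sqrt{\det h}\,(\partial_t-\beta^i\partial_i)\phi$. By \textit{local variables} we mean any pair
\begin{equation}
q=a\phi\,,\qquad p=a^{-1}\Pi+b\phi\,,
\label{local}
\end{equation}
where the function $a>0$ and the real density $b$ depend smoothly on $(t,x)$. These include the rescalings used in cosmology. Since \eqref{local} is canonical, the equations of motion have the Hamiltonian form
\begin{align}
\dot q&=\alpha p+\beta^i\partial_iq+\kappa q\,,\label{eq_q}\\
\dot p&=\partial_i(\alpha G^{ij}\partial_jq)+\partial_i(\beta^ip)-\kappa p-V'q\,,\label{eq_p}
\end{align}
where $V'$ is a smooth real density and
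\begin{equation}
\alpha=\frac{a^2N}{\sqrt{\det h}}\,,\qquad G^{ij}=a^{-4}(\det h)\,h^{ij}\,,\qquad \kappa=(\partial_t-\beta^i\partial_i)\log a-\frac{\alpha b}{a}\,.
\label{coefficients}
\end{equation}
Notice that $G$ can be made independent of $t$ by a choice of $a$ if and only if $\widehat h$ is independent of $t$.

The phase space $\Gamma$ consists of the smooth, compactly supported pairs $f=(q,p)$, with the symplectic form $\sigma(f,f')=\int_\Sigma(qp'-q'p)$. We write $T(t,s):\Gamma\to\Gamma$ for the symplectic map that takes data at time $s$ to data at time $t$. By the standard theory of the Cauchy problem \cite{BGP}, supports propagate at finite speed and $T(t,s)f$ depends continuously on $(t,s,f)$. Real operators will be extended to complex data by linearity.

\subsection{Short time evolution of wave packets}\label{packets}

Choose coordinates centered at a point $x_0$ and a covector $\xi\neq0$. For small $\epsilon>0$ and an amplitude $u=(u_1,u_2)\in C_c^\infty(\mathbb R^n;\mathbb C^2)$ we define the complex Cauchy data
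\[
\mathcal P_\epsilon u:=\epsilon^{-n/2}e^{i\xi\cdot x/\epsilon^2}\big(\epsilon\,u_1(x/\epsilon),\,\epsilon^{-1}u_2(x/\epsilon)\big)\,.
\]
Amplitudes may depend on $\epsilon$. We call them \textit{bounded} if, for small $\epsilon$, their supports lie in a fixed ball and each of their derivatives is uniformly bounded.

\begin{proposition}\label{prop_packet}
Let $t\in I$ and $\theta>0$. For every bounded amplitude $u$ there is a bounded amplitude $u'$ such that
\begin{equation}
T(t+\epsilon^2\theta,t)\,\mathcal P_\epsilon u=\mathcal P_\epsilon\big(M_t(\theta)u+\epsilon u'\big)\,,
\label{packet_evolution}
\end{equation}
where
\begin{equation}
M_t(\theta)=e^{i\theta\beta\cdot\xi}\begin{pmatrix}\cos(\alpha c\theta)&c^{-1}\sin(\alpha c\theta)\\-c\sin(\alpha c\theta)&\cos(\alpha c\theta)\end{pmatrix},\qquad c=\sqrt{G^{ij}\xi_i\xi_j}\,,
\label{matrix}
\end{equation}
and all the coefficients are evaluated at $(t,x_0)$.
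\end{proposition}

To see this, write the solution at time $t+\epsilon^2\vartheta$, $0\le\vartheta\le\theta$, as $\mathcal P_\epsilon u(\vartheta)$. By finite propagation speed the support of $u(\vartheta)$ stays in a fixed ball. With $y=x/\epsilon$ and $\mathcal D_j=i\xi_j+\epsilon\,\partial/\partial y^j$, equations \eqref{eq_q} and \eqref{eq_p} become
\begin{equation}
\begin{aligned}
\partial_\vartheta u_1&=\alpha u_2+\beta^i\mathcal D_iu_1+\epsilon^2\kappa u_1\,,\\
\partial_\vartheta u_2&=\mathcal D_i(\alpha G^{ij}\mathcal D_ju_1)+\mathcal D_i(\beta^iu_2)-\epsilon^2\kappa u_2-\epsilon^4V'u_1\,,
\end{aligned}
\label{scaled}
\end{equation}
with the coefficients evaluated at $(t+\epsilon^2\vartheta,\epsilon y)$. Introduce $\eta_j=\mathcal D_ju_1$. Up to terms without derivatives of $(u_1,\eta,u_2)$ we have
\[
\partial_\vartheta u_1=0\,,\qquad \partial_\vartheta\eta_j=\alpha\mathcal D_ju_2+\beta^i\mathcal D_i\eta_j\,,\qquad \partial_\vartheta u_2=\alpha G^{ij}\mathcal D_i\eta_j+\beta^i\mathcal D_iu_2\,.
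\]
This system is symmetric hyperbolic, with symmetrizer $\mathrm{diag}(1,G,1)$. On the ball its coefficients and their derivatives are bounded uniformly in $\epsilon$. The energy estimates therefore show that $u(\vartheta)$ is a bounded amplitude, uniformly in $\vartheta$. Hence the right hand side of \eqref{scaled} differs from the one obtained by setting $\epsilon=0$ in the operators by $\epsilon$ times a bounded amplitude. The system with $\epsilon=0$ is solved by \eqref{matrix}, and Duhamel's formula gives \eqref{packet_evolution}.

\subsection{Positive frequency solutions}\label{positive}

In this subsection $\Sigma$ is closed, $n\geq2$ and $G$ is independent of $t$. We adapt to our variables the pseudodifferential factorization used by Junker and by G\'erard and Wrochna to construct Hadamard states \cite{Junker,GW}. We denote by $\Psi^k$ the classical pseudodifferential operators of order $k$ on $\Sigma$ \cite{Taylor}. All families of operators are smooth in $t$.

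There is a fixed metric $\gamma$ with $G^{ij}=(\det\gamma)\gamma^{ij}$, and $h=e^{2\varphi}\gamma$ for some function $\varphi(t,x)$. We use $\gamma$ to raise indices, identify densities with functions and define transposes. Then
\[
\dot q=\nu p+Dq\,,\qquad \dot p=-Lq-D^Tp\,,
\]
where $\nu=Ne^{-\varphi}$, $D=\beta^i\partial_i+\kappa$ and $L=-\mathrm{div}\,\nu\nabla+V'$. For any family of operators $Z$, the variable $w=Zq+ip$ satisfies
\begin{equation}
\dot w=-iAw+i\mathcal R(Z)q\,,
\label{eq_w}
\end{equation}
with
\[
A:=Z\nu-iD^T\,,\qquad \mathcal R(Z):=Z\nu Z-L-i(\dot Z+ZD+D^TZ)\,.
\]

We look for a solution of $\mathcal R(Z)=0$, starting from $\Omega=(1-\Delta_\gamma)^{1/2}$. The operator $L$ differs from $\frac12(\nu\Omega^2+\Omega^2\nu)$ by a function, and $\nu\Omega^2+\Omega^2\nu-2\Omega\nu\Omega=[\Omega,[\Omega,\nu]]\in\Psi^0$. It follows that $\mathcal R(\Omega)=-i(\Omega D+D^T\Omega)$ modulo $\Psi^0$. This operator has order one and principal symbol $-2i\nu|\xi|\,r$, where
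\[
r=\frac1{2\nu}\left(2\kappa-\mathrm{div}\,\beta+\frac{(\mathcal L_\beta\gamma)_{ij}\xi^i\xi^j}{2|\xi|^2}\right).
\]
The trace-free part of $\partial_th=2NK+\mathcal L_\beta h$ reads $(\mathcal L_\beta\gamma)^\circ=-2\nu e^{-\varphi}K^\circ$. Consequently
\begin{equation}
r=-\frac12(\det\gamma)^{1/2n}\,\frac{\widehat K_{ij}\xi^i\xi^j}{|\xi|^2}+r_0\,,\qquad r_0=\frac1\nu\left(\kappa-\frac{n-1}{2n}\,\mathrm{div}\,\beta\right).
\label{symbol}
\end{equation}

If $Z-\Omega\in\Psi^0$ and $Y\in\Psi^k$ with $k\le0$, then $\mathcal R(Z+Y)-\mathcal R(Z)$ has order $k+1$, and its principal symbol is $2\nu|\xi|$ times that of $Y$. We can thus cancel $\mathcal R$ order by order. The first correction has symbol $ir$. All the corrections can be taken equal to their transposes, because $\mathcal R(Z)^T=\mathcal R(Z^T)$. Asymptotic summation gives $Z=Z^T$ with $\mathcal R(Z)$ smoothing. By adding a smoothing operator of finite rank we make the real part of $Z(0)$ positive definite.

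The remaining error is removed as follows. Consider the complex solutions with data $(q_0,iZ(0)q_0)$ at $t=0$. By \eqref{eq_w} we have $w(t)=F(t)q_0$ with $F$ smoothing. As $\dot q=(i\nu Z+D)q-i\nu w$, we also have $q(t)=Q(t)q_0$, where $Q$ is the sum of a smoothing operator and the invertible propagator of a first order hyperbolic equation. The conserved quantity $\mathrm{Im}\int\bar qp$ is positive for $q_0\ne0$, so $Q$ is injective. Having index zero, it is invertible on all Sobolev spaces. We now replace $Z$ by $Z-FQ^{-1}$, so that $w$ vanishes identically on these solutions. Then $\mathcal R(Z)=0$ by \eqref{eq_w}. The conservation of $\sigma$ shows that $Z=Z^T$ and that its real part is positive definite at all times. We have obtained
\[
Z=E+iR\,,\qquad E>0\,,\qquad E-\Omega\in\Psi^{-1}\,,
\]
with $E$, $R$ real and symmetric, and $R\in\Psi^0$ with principal symbol $r$.

At each time the map $f\mapsto w$ identifies the real space $\Gamma$ with $C^\infty(\Sigma;\mathbb C)$, and $\sigma(f,f')=\mathrm{Im}\langle w,E^{-1}w'\rangle$. Let $J_t$ be the operator on $\Gamma$ that multiplies $w$ by $i$, and let $\mu_t=\sigma(\cdot,J_t\,\cdot)$. Explicitly,
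\begin{equation}
\mu_t(f,f)=\langle q,Eq\rangle+\langle p+Rq,E^{-1}(p+Rq)\rangle\,.
\label{mu_t}
\end{equation}
The evolution equation $\dot w=-iAw$ is complex linear. With the notation $\mu\circ S=\mu(S\,\cdot,S\,\cdot)$ this gives
\begin{equation}
T(s,t)J_t=J_sT(s,t)\,,\qquad \mu_s\circ T(s,t)=\mu_t\,.
\label{transport}
\end{equation}
Finally, the principal symbol of $A$ is $\nu|\xi|-\beta\cdot\xi$. It is positive precisely when $\partial_t$ is timelike.

\section{Quantization in arbitrary representations}\label{general}

Here $\Sigma$ need not be compact, and the dimension and the shift are arbitrary. The Weyl algebra $\mathcal W$ is the $C^*$-algebra generated by unitaries $W(f)$, $f\in\Gamma$, with $W(f)W(f')=e^{-i\sigma(f,f')/2}W(f+f')$. We refer to \cite{BR} for the general facts about its states and representations. A symplectic automorphism $S$ of $\Gamma$ acts on $\mathcal W$ by $\tau_SW(f)=W(Sf)$, and we put $\tau_{t,s}=\tau_{T(t,s)}$. In the Schr\"odinger picture a state $\rho$ at time $0$ evolves into $\rho\circ\tau_{0,t}$.

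A representation $\pi$ has \textit{unitary dynamics} if $\pi\circ\tau_{0,t}$ is unitarily equivalent to $\pi$ for every $t\in I$. We do not ask for any continuity in $t$ of the implementing operators. A state is \textit{continuous} if $f\mapsto\rho(W(f))$ is continuous, in the $C^\infty$ topology, on the data supported in each compact set. This holds, in particular, whenever the two-point function exists as a distribution. A representation is continuous if its normal states, those given by density matrices, are continuous. The Weyl operators then depend strongly continuously on $f$. The GNS representation of a continuous state is continuous and separable.

\begin{proposition}\label{prop_nogo}
Fix any local variables, and let $I_*$ be the set of times at which $\partial_tG$ does not vanish identically on $\Sigma$. Let $\pi$ and $\pi'$ be continuous representations on separable Hilbert spaces. Then, for almost every $t\in I_*$, no normal state of $\pi$ evolves into a normal state of $\pi'$.

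In particular, if a continuous separable representation has unitary dynamics, then $G$ and $\widehat h$ are independent of $t$.
\end{proposition}

Separability cannot simply be omitted: the direct sum of the $\pi\circ\tau_S$, over the group generated by the $T(t,0)$, always has unitary dynamics. Such constructions do not give continuous trajectories, however. If the trajectory of a continuous state is norm continuous, it consists of normal states of the direct sum of its GNS representations at rational times, and the proposition again forces $G$ to be constant. The proof of the proposition occupies the rest of this section.

\subsection{Steady states}\label{steady}

We say that a continuous state $\rho$ is \textit{steady at} $t$ if
\[
\Delta_t(\rho):=\limsup_{\delta\downarrow0}\frac1\delta\int_0^\delta\|\rho\circ\tau_{t+s,t}-\rho\|\,\mathrm ds=0\,.
\]
The integrand is measurable. In fact it is lower semicontinuous, since the norm can be computed as a supremum over finite linear combinations of the $W(f)$.

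If $\rho$ is steady at $t$, so is every normal state of its GNS representation $\pi_\rho$ (compare with \cite{Borchers} for groups of automorphisms). Indeed, let $\Phi$ be the cyclic vector, $B$ a finite linear combination of the $W(f)$ and $\rho_B=\rho(B^*\cdot B)$. For any automorphism $\tau$,
\[
\|\rho_B\circ\tau-\rho_B\|\le\|B\|^2\,\|\rho\circ\tau-\rho\|+2\|B\|\,\|\pi_\rho(\tau B-B)\Phi\|\,.
\]
When $\tau=\tau_{t+s,t}$ the last term tends to zero with $s$, so $\Delta_t(\rho_B)=0$. The $\rho_B$ span a dense subspace of the normal functionals, on which $\Delta_t$ is a seminorm bounded by twice the norm. This proves the claim.

\subsection{Incompatibility of two instants}\label{incompatible}

The main step is the following statement.

\begin{proposition}\label{prop_two}
If a continuous state is steady at $t_1$ and at $t_2$, then $G(t_1,\cdot)=G(t_2,\cdot)$.
\end{proposition}

Suppose that $\rho$ is a counterexample. After interchanging the two times if necessary, we can choose $x_0$ and $\xi$ so that the number $c$ in \eqref{matrix} equals $1$ at $t_1$ and $c_2>1$ at $t_2$.

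\bigskip

\noindent\textit{i) Four canonical transformations}\vspace*{1ex}

\noindent Up to phases, the $M_{t_1}(\theta)$ with $\theta>0$ are all the rotations of the plane. The product of a quarter turn at $t_1$ and a quarter turn at $t_2$ is, again up to a phase, $\mathrm{diag}(c_2,c_2^{-1})$. Take a power $H=\mathrm{diag}(\Lambda,\Lambda^{-1})$ of this matrix with $\Lambda\geq12$, and let $O_l$ be the rotation by $l\pi/4$. There are then finite products $M_0,\ldots,M_3$ of matrices $M_{t_i}(\theta)$ that agree up to phases with
\begin{equation}
O_0H\,,\qquad O_1H\,,\qquad O_2HO_2\,,\qquad O_3HO_2\,.
\label{four}
\end{equation}
Let $S_0,\ldots,S_3$ be the corresponding products of the maps $T(t_i+\epsilon^2\theta,t_i)$. By Proposition \ref{prop_packet}, for every bounded $u$ we have
\begin{equation}
S_l\mathcal P_\epsilon u=\mathcal P_\epsilon(M_lu+\epsilon u')
\label{S_packet}
\end{equation}
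with $u'$ bounded.

Only finitely many pairs $(t_i,\theta)$ are involved. By steadiness, the sum over these pairs of $\|\rho\circ\tau_{t_i+s\theta,t_i}-\rho\|$ has an average over $0<s<\delta$ that tends to zero with $\delta$. Hence it tends to zero along some sequence $s=\epsilon^2\to0$, to which we restrict $\epsilon$ from now on. Automorphisms act isometrically on functionals, so the triangle inequality gives
\begin{equation}
\|\rho\circ\tau_{S_l}-\rho\|\to0\,,\qquad l=0,\ldots,3\,.
\label{almost_invariant}
\end{equation}

\bigskip

\noindent\textit{ii) A random matrix}\vspace*{1ex}

\noindent Let $\Xi(f)$, $f\in\Gamma$, be the random variables attached to $\rho$ in the appendix, extended to complex $f$ by linearity. We cannot discard the term $\epsilon u'$ in \eqref{S_packet}, because an arbitrary state may fluctuate far more on $\mathcal P_\epsilon u'$ than on $\mathcal P_\epsilon u$. For this reason we keep track of several generations of error terms.

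Let $e_1,e_2$ be the standard basis of $\mathbb C^2$. We define finite indexed lists $\mathcal S_j$ of bounded scalar amplitudes. The list $\mathcal S_0$ consists of one real function $\psi_0$, independent of $\epsilon$, with $\int\psi_0^2=4$. For $\psi\in\mathcal S_j$ we use \eqref{S_packet} to write
\begin{equation}
S_l\mathcal P_\epsilon(\psi e_i)=\mathcal P_\epsilon\big(\psi M_le_i+\epsilon\,\psi^{li1}e_1+\epsilon\,\psi^{li2}e_2\big)\,,
\label{children}
\end{equation}
and we let $\mathcal S_{j+1}$ be the list of all the $\psi^{lik}$, keeping repetitions.

Let $m$ be the integer given by Proposition \ref{prop_measure}(c) for a closed coordinate ball around $x_0$, and fix an integer $j_*>n+2+4m$. Consider the random rows
\[
\epsilon^{j/2}\Big(\Xi\big(\mathcal P_\epsilon(\psi e_1)\big),\ \Xi\big(\mathcal P_\epsilon(\psi e_2)\big)\Big)\,,\qquad\psi\in\mathcal S_j\,.
\]
Let $X$ be the matrix formed by the rows with $j<j_*$, and $Y$ the one formed by the rows with $j=j_*$. Define $X_l$ as $X$, with $S_l\mathcal P_\epsilon$ in place of $\mathcal P_\epsilon$. The sizes of these matrices do not depend on $\epsilon$, and we denote their Euclidean norms by $|\cdot|$.

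According to \eqref{children}, each entry of $X_l-XM_l$ is $\epsilon^{1/2}$ times the sum of two entries of $X$ or $Y$. For fixed $l$ no entry is used twice. Therefore, almost surely,
\begin{equation}
|X_l-XM_l|\le\sqrt{2\epsilon}\,\big(|X|+|Y|\big)\,.
\label{error}
\end{equation}

The test functions that appear in $Y$, including the factor $\epsilon^{j_*/2}$, have $C^m$ norms of order $\epsilon^{j_*/2-n/2-1-2m}$. These tend to zero, so Proposition \ref{prop_measure}(c) gives $\mathbb P(|Y|\geq1)\le1/16+o(1)$. On the other hand,
\[
\sigma\big(\mathrm{Re}\,\mathcal P_\epsilon(\psi_0e_1),\mathrm{Re}\,\mathcal P_\epsilon(\psi_0e_2)\big)=\int\psi_0(y)^2\cos^2(\xi\cdot y/\epsilon)\,\mathrm dy\to2\,,
\]
so Proposition \ref{prop_measure}(b) gives $\mathbb P(|X|\le1/2)\le1/8$ for small $\epsilon$. The complement of the event $\mathcal G=\{|X|>1/2,\ |Y|<1\}$ thus has probability at most $3/16+o(1)$. On $\mathcal G$, for small $\epsilon$, inequality \eqref{error} implies
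\begin{equation}
|X_l-XM_l|\le|X|\,.
\label{error2}
\end{equation}

\bigskip

\noindent\textit{iii) The contradiction}\vspace*{1ex}

\noindent Let $\mathcal E_l$ be the event $|X_le_1|\le|X_le_2|$ if $l=0,1$, and the event $|X_le_2|\le|X_le_1|$ if $l=2,3$. By \eqref{almost_invariant} and Proposition \ref{prop_measure}(a), the law of each $X_l$ differs from that of $X$ by $o(1)$ in total variation. One of the two inequalities always holds for $X$, and hence
\begin{equation}
\sum_{l=0}^3\mathbb P(\mathcal E_l)\geq2-o(1)\,.
\label{lower}
\end{equation}

Put $v_l=O_le_1$. By \eqref{four}, one column of $XM_l$ has norm $\Lambda|Xv_l|$ and the other has norm at most $|X|/\Lambda$. The former is in the position that $\mathcal E_l$ requires to hold the shorter column of $X_l$. On $\mathcal G\cap\mathcal E_l$ we therefore obtain from \eqref{error2} that $\Lambda|Xv_l|\le3|X|$, and so $|Xv_l|\le|X|/4$. For $l\neq l'$ the lines spanned by $v_l$ and $v_{l'}$ form an angle of at least $\pi/4$, which gives
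\[
|Xv_l|^2+|Xv_{l'}|^2\geq\Big(1-\frac1{\sqrt2}\Big)|X|^2>\frac18|X|^2\qquad\textrm{on }\mathcal G\,.
\]
The four events $\mathcal G\cap\mathcal E_l$ are thus disjoint, up to null sets, and
\[
\sum_{l=0}^3\mathbb P(\mathcal E_l)\le1+4\cdot\frac3{16}+o(1)=\frac74+o(1)\,.
\]
This contradicts \eqref{lower} and proves Proposition \ref{prop_two}.

\subsection{Failure of unitarity}

We can now prove Proposition \ref{prop_nogo}. Take norm dense sequences $(\rho_j)$ and $(\rho'_k)$ of normal states of $\pi$ and $\pi'$. The functions $d_{jk}(t)=\|\rho_j\circ\tau_{0,t}-\rho'_k\|$ are bounded and measurable, so almost every $t$ is a Lebesgue point of all of them. Call such a point exceptional if there are normal states $\rho$ of $\pi$ and $\rho'$ of $\pi'$ with $\rho\circ\tau_{0,t}=\rho'$.

At an exceptional point, given $\delta>0$, choose $\rho_j$ and $\rho'_k$ within distance $\delta$ of $\rho$ and $\rho'$. Then $d_{jk}(t)\le2\delta$ and
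\[
\|\rho'\circ\tau_{t+s,t}-\rho'\|=\|\rho'-\rho\circ\tau_{0,t+s}\|\le d_{jk}(t+s)+2\delta\,.
\]
Averaging over $s$ gives $\Delta_t(\rho')\le4\delta$. Hence every exceptional $t$ provides a normal state of $\pi'$ that is steady at $t$.

The set $I_*$ is a countable union of intervals on which $t\mapsto G(t,\cdot)$ is injective. Consider the states provided by two different exceptional points of one such interval. By section \ref{steady} and Proposition \ref{prop_two}, their GNS representations have no normal state in common. The two states are therefore disjoint, and their norm distance is $2$. As the normal states of $\pi'$ form a separable metric space, the interval contains at most countably many exceptional points. This proves the first assertion. The second follows by taking $\pi'=\pi$, because the open set $I_*$ must then have measure zero and be empty.

\section{Fock quantization}\label{Fock}

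A Fock representation is the GNS representation of a pure quasi-free state $\rho(W(f))=e^{-\mu(f,f)/4}$. Here $\mu$ is a real scalar product on $\Gamma$ whose completion $\mathcal H_\mu$ carries an orthogonal complex structure $J$ with $\mu=\sigma(\cdot,J\,\cdot)$. We write $\mu\approx\mu'$ when two scalar products define equivalent norms and their difference is given by a Hilbert-Schmidt operator on $\mathcal H_\mu$. We will use the theorem that two Fock representations are unitarily equivalent if and only if $\mu\approx\mu'$ \cite{Shale,ArakiYamagami}. In particular, unitary dynamics means that $\mu\circ T(s,t)\approx\mu$ for all $s,t$.

By a \textit{unitary Fock quantization} we mean a choice of local variables together with a continuous Fock representation that has unitary dynamics.

\begin{proposition}\label{prop_Fock}
Let $\Sigma$ be closed, $n\geq2$ and $\partial_t$ timelike.
\begin{itemize}
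\item[(a)] Any two unitary Fock quantizations are related by a time-independent change of variables of the form \eqref{local} and a unitary equivalence.
\item[(b)] If one exists, then $\widehat h$ and $\widehat K$ are independent of $t$.
\item[(c)] For $n=2,3$ the converse of (b) holds, for every potential $V$.
\end{itemize}
\end{proposition}

By Proposition \ref{prop_nogo} it is enough to consider variables for which $G$ is constant, and these exist exactly when $\widehat h$ is constant. The scalar products $\mu_t$ of section \ref{positive} are then available. We first show that they are the only candidates, and then compare them with one another.

\subsection{Determination of the representation}\label{determination}

Let $\mu$ define a continuous Fock representation with unitary dynamics, and fix $t\in I$. We claim that
\begin{equation}
\mu\approx\mu_t\,.
\label{claim}
\end{equation}
Continuity gives $\mu(f,f)\le C\|f\|_{H^m}^2$ for some $m$. The inequality $\sigma(f,f')^2\le\mu(f,f)\mu(f',f')$ then gives $\|f\|^2_{H^{-m}}\le C\mu(f,f)$. Since the inclusion $H^{-m}\subset H^{-k}$ is Hilbert-Schmidt for large $k$, a bilinear form that is bounded on $H^{-k}\times H^{-k}$ for all $k$ is Hilbert-Schmidt on $\mathcal H_\mu$. We call such forms smooth.

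The Hilbert-Schmidt norm of $\mu\circ T(s,t)-\mu$ and the operator norm of $T(t,s)$ on $\mathcal H_\mu$ are finite, lower semicontinuous functions of $s$. By Baire's theorem both are bounded on some interval. Take a smooth $\chi\geq0$ with compact support in that interval and integral one. Then
\[
\bar\mu:=\int\chi(s)\,\mu\circ T(s,t)\,\mathrm ds\approx\mu\,.
\]

We show next that $\bar\mu-\bar\mu\circ J_t$ is smooth. The form $\mu-\mu\circ J_s$ changes sign under $J_s$. In the variable $w$ at time $s$ it is therefore the real part of a complex bilinear form, whose kernel $B_s$ depends smoothly on $s$ as an element of a fixed Sobolev space on $\Sigma\times\Sigma$. By \eqref{transport},
\begin{equation}
(\bar\mu-\bar\mu\circ J_t)(f,f')=\mathrm{Re}\int\chi(s)\,B_s\big(w(s)\otimes w'(s)\big)\,\mathrm ds\,,
\label{anomalous}
\end{equation}
where $w(s)$ and $w'(s)$ are the solutions with data $f$ and $f'$ at time $t$.

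As $\partial_t$ is timelike, on the support of $\chi$ we can write $A=A_1+A_0$, where $A_1\in\Psi^1$ is elliptic, self-adjoint and positive definite, and $A_0\in\Psi^0$. Put $\mathbf A_j=A_j\otimes1+1\otimes A_j$. For $k\geq0$ we have $H^k(\Sigma\times\Sigma)=(H^k\otimes L^2)\cap(L^2\otimes H^k)$. From this and duality we see that, for all $k$, the operator $\mathbf A_0$ is bounded on $H^k(\Sigma\times\Sigma)$ and that $\mathbf A_1:H^{k+1}(\Sigma\times\Sigma)\to H^k(\Sigma\times\Sigma)$ is an isomorphism. The evolution equation gives
\[
w\otimes w'=\mathbf A_1^{-1}(i\partial_s-\mathbf A_0)(w\otimes w')\,.
\]
We insert this in \eqref{anomalous} and integrate by parts in $s$. The result has the same form, with $\chi B_s$ replaced by a kernel that is smooth and compactly supported in $s$ and has one more Sobolev derivative. By iteration, for every $k$ the expression \eqref{anomalous} is bounded by
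\[
C_k\sup_{s\in\mathrm{supp}\chi}\|w(s)\otimes w'(s)\|_{H^{-2k}}\le C_k'\,\|w(t)\|_{H^{-k}}\|w'(t)\|_{H^{-k}}\,,
\]
as we wanted to show.

It follows that $\mu\circ J_t\le C\bar\mu\circ J_t\le C'\mu$, so $J_t$ extends to a bounded operator on $\mathcal H_\mu$ with square $-1$. Moreover,
\[
\mu\circ J_t-\mu=(\mu-\bar\mu)\circ J_t+(\bar\mu\circ J_t-\bar\mu)+(\bar\mu-\mu)
\]
is Hilbert-Schmidt. The invertible operator $P=-JJ_t$ satisfies $\mu(\cdot,P\,\cdot)=\mu_t$, so it is symmetric and positive. As $J$ is orthogonal, $\mu\circ J_t=\mu(\cdot,P^2\cdot)$. Hence $P^2-1$ is Hilbert-Schmidt, and so is $P-1=(P^2-1)(P+1)^{-1}$. This proves \eqref{claim}.

Conversely, if all the $\mu_t$ are equivalent under $\approx$, then \eqref{transport} shows that any one of them has unitary dynamics. For the given variables, therefore, a continuous Fock representation with unitary dynamics exists if and only if $\mu_t\approx\mu_s$ for all $s,t$, and it is unique up to unitary equivalence.

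\subsection{The geometric criterion}

In terms of $(\Omega^{1/2}q,\Omega^{-1/2}p)\in L^2\oplus L^2$, the scalar product \eqref{mu_t} is given by a bounded invertible operator of the form
\[
\begin{pmatrix}1&\Omega^{-1/2}R\,\Omega^{-1/2}\\\Omega^{-1/2}R\,\Omega^{-1/2}&1\end{pmatrix}\qquad\textrm{modulo }\Psi^{-2}\,.
\]
Thus $\mu_t-\mu_s$ has order $-1$, and its principal symbol is off-diagonal with entries $(r(t)-r(s))/|\xi|$. A classical operator of order $-k$ with nonzero principal symbol is Hilbert-Schmidt if and only if $2k>n$. Hence, for $n\geq2$, the relation $\mu_t\approx\mu_s$ forces $r(t)=r(s)$. For $n=2,3$ this equality is also sufficient.

The two terms in \eqref{symbol} are determined separately by $r$, since the first one has zero average over the directions of $\xi$. So $r$ is constant in time if and only if $\widehat K$ and $r_0$ are. This proves (b). By \eqref{coefficients} we can always choose $b$ so that $r_0=0$, which proves (c).

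As for (a), the constancy of $G$ determines $a$ up to a time-independent factor. After a time-independent rescaling we may suppose that two given unitary Fock quantizations have the same $a$. Their momenta then differ by $\tilde bq$ for some function $\tilde b(t,x)$, and their functions $r_0$ differ by $-\tilde b$. Both $r_0$ are constant in time, so $\tilde b$ is too. Once this last time-independent change is made the variables coincide, and the representations are equivalent by section \ref{determination}. The proof of Proposition \ref{prop_Fock} is complete.

When the shift vanishes we have $\partial_t\widehat h=2N(\det h)^{-1/n}K^\circ$. The constancy of $\widehat h$ is then equivalent to $K^\circ=0$, and implies that of $\widehat K$. Propositions \ref{prop_nogo} and \ref{prop_Fock} combine into the following result.

\begin{proposition}\label{prop_shear}
Let $\Sigma$ be closed, $n=2,3$ and $\beta=0$. The following conditions are equivalent:
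\begin{itemize}
\item[(a)] For some local variables there is a continuous separable representation with unitary dynamics.
\item[(b)] There is a unitary Fock quantization.
\item[(c)] The foliation is shear-free, that is, $K^\circ=0$.
\end{itemize}
\end{proposition}

\section{Conclusions}\label{conclusions}

We have found that the possibility of unitary evolution for a scalar field, in local variables, is governed by the conformal geometry of the foliation. For closed slices and timelike evolution in $2+1$ and $3+1$ dimensions, a unitary Fock quantization exists precisely when the conformal data \eqref{conformal_data} do not change. In that case unitarity and continuity in the test functions already determine the quantization. The invariance under spatial symmetries assumed in \cite{CMOV} is not needed.

The criterion is easy to apply. On a closed three-manifold, every metric
\[
-N(t,x)^2\mathrm dt^2+e^{2\varphi(t,x)}\gamma_{ij}(x)\,\mathrm dx^i\mathrm dx^j
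\]
has a unique unitary Fock quantization, for any mass and curvature coupling. This covers Friedmann universes with scalar inhomogeneities of any size in the longitudinal gauge. In contrast, a time-dependent tensor perturbation of any nonzero amplitude changes $\widehat h$ and destroys unitarity in all continuous separable representations. So does the anisotropic expansion of a Bianchi I or Kantowski-Sachs model in comoving coordinates. The non-locality of the variables used in \cite{Bianchi,KS} is thus unavoidable, even if one gives up Fock representations.

Two cases are not decided by our results. For $n\geq4$ the conditions on $\widehat h$ and $\widehat K$ remain necessary for a Fock quantization, but lower order symbols of $Z$ also enter the condition $\mu_t\approx\mu_s$, and we have not computed them. With a nonzero shift it is possible for $\widehat h$ to be constant while $\widehat K$ varies. Under the hypotheses of Proposition \ref{prop_Fock} we have excluded Fock representations in this situation, but not more general ones.

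\appendix

\section{A probability measure attached to a state}

The function $\rho(W(f))$ is not, in general, the Fourier transform of a probability measure, but its squared modulus is. In finitely many degrees of freedom this is the familiar fact that the convolution of two quantum states is a probability density on phase space \cite{Werner}. We need the following properties of this construction.

\begin{proposition}\label{prop_measure}
For every continuous state $\rho$ there are real random variables $\Xi(f)$, $f\in\Gamma$, for which each linear relation among the $f$ holds almost surely, and such that $\mathbb E\,e^{i\Xi(f)}=|\rho(W(f))|^2$. They have these properties:
\begin{itemize}
\item[(a)] For every symplectic automorphism $S$ and all $f_1,\ldots,f_k$, the laws of the vectors $(\Xi(Sf_j))_j$ and $(\Xi(f_j))_j$ differ in total variation norm by at most $2\|\rho\circ\tau_S-\rho\|$.
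\item[(b)] If $\sigma(f,f')\geq1$, then $\mathbb P\big(\Xi(f)^2+\Xi(f')^2\le\delta^2\big)\le\delta^2/2$.
\item[(c)] For every compact $\mathcal K\subset\Sigma$ there is an integer $m$ with the following property. For any fixed $k$, if $f_1,\ldots,f_k$ are supported in $\mathcal K$ and tend to zero in $C^m$, then
\[
\limsup\,\mathbb P\Big(\sum_j\Xi(f_j)^2\geq1\Big)\le\frac1{16}\,.
\]
\end{itemize}
\end{proposition}

Let $\overline{\mathcal W}$ be the complex conjugate algebra. In the minimal tensor product $\mathcal W\otimes\overline{\mathcal W}$ consider the unitaries $\mathcal V(f)=W(f)\otimes\overline{W(f)}$. The phases in the Weyl relations cancel, so $\mathcal V(f)\mathcal V(f')=\mathcal V(f+f')$. Hence $|\rho(W(f))|^2=(\rho\otimes\bar\rho)(\mathcal V(f))$ is a positive definite function on $\Gamma$. It is continuous on finite-dimensional subspaces, and the theorems of Bochner and Kolmogorov provide the $\Xi(f)$.

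To prove (a), let $F(z)=\sum_lc_le^{ix_l\cdot z}$ be a trigonometric polynomial on $\mathbb R^k$ and put $\widetilde F=\sum_lc_l\mathcal V(\sum_jx_{lj}f_j)$. A character of the commutative $C^*$-algebra generated by the $\mathcal V(f)$ defines a character of the group $\mathbb R^k$. By Kronecker's theorem the latter is a pointwise limit of continuous characters, and so $\|\widetilde F\|\le\sup|F|$. With $\rho'=\rho\circ\tau_S$, the integrals of $F$ against the two laws differ by
\[
\big|(\rho'\otimes\bar\rho'-\rho\otimes\bar\rho)(\widetilde F)\big|\le2\|\rho'-\rho\|\sup|F|\,.
\]
This bound extends to continuous periodic functions by uniform approximation. Letting the period tend to infinity, it extends to continuous functions of compact support, which gives (a).

For (b), the Stone-von Neumann theorem shows that on the operators $W(xf+yf')$ the state is given by a density matrix $\varrho$ on $L^2(\mathbb R)$. The Plancherel formula for the Weyl transform gives
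\[
\int_{\mathbb R^2}|\rho(W(xf+yf'))|^2\,\mathrm dx\,\mathrm dy=\frac{2\pi}{\sigma(f,f')}\,\mathrm{tr}\,\varrho^2\le2\pi\,.
\]
By Fourier inversion the pair $(\Xi(f),\Xi(f'))$ has a density bounded by $1/2\pi$. We obtain (b) by integrating over a disc of radius $\delta$.

Finally, by continuity there are $m$ and $\delta>0$ such that $1-|\rho(W(f))|^2\le1/50$ whenever $f$ is supported in $\mathcal K$ and $\|f\|_{C^m}\le\delta$. If $\mathsf g$ denotes the standard Gaussian measure on $\mathbb R^k$, then
\[
\mathbb E\Big[1-e^{-\frac12\sum_j\Xi(f_j)^2}\Big]=\int\Big(1-\big|\rho\big(W(\textstyle\sum_jx_jf_j)\big)\big|^2\Big)\,\mathrm d\mathsf g(x)\,.
\]
When the $f_j$ tend to zero in $C^m$, the upper limit of the right hand side is at most $1/50$, whatever the value of $k$. As $50(1-e^{-1/2})>16$, Markov's inequality gives (c).

\end{document}
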